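# SHARP ERROR BOUNDS FOR THE APPROXIMATION OF ANALYTIC FUNCTIONS BY BRANCHED CIRCLE PACKING MAPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We estimate the difference between a branched circle packing map and the analytic function with the same critical points and the same boundary modulus of the derivative. In smooth domains the estimate holds for every pattern of circles and every branch set, and it is sharp both in the mesh and in the amount of branching. As a consequence, Dubejko's approximation theorem extends to arbitrary packings and, in smooth domains, to functions with infinitely many critical points.

## 1 Introduction

Carter and Rodin [CR] showed that a locally univalent analytic function $F:\Omega\to\mathbf C$ can be recovered from $\lambda=|F'|\big|_{\partial\Omega}$ by circle packing. One fills $\Omega$ with a fine hexagonal packing, multiplies the boundary radii by $\lambda$, and repacks. Dubejko [D2, Theorem 3.1] allowed $F$ to have finitely many critical points. He proved that if the new packing is branched near these points, then the circle packing maps $f$ and their ratio functions $f^\#$ converge to $F$ and $|F'|$ on compacta. His theorem gives no rate and keeps the amount of branching fixed. It concerns hexagonal packings, with an indicated extension to rescalings of one plane-filling packing of bounded degree.

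Some of these restrictions have been lifted in neighboring problems. He and Schramm [HS] removed degree bounds for the approximation of the Riemann map. Bücking [B] obtained error estimates for locally univalent $F$ and isoradial circle patterns. The linear Dirichlet problem on arbitrary packings is treated in [GJN] and [P]. With branching, [D3] proves convergence to finite Blaschke products for complexes of bounded degree. We know of no earlier error estimate for the branched problem.

Here we consider an arbitrary packing of mesh $\epsilon$ in a smooth domain, and an arbitrary branch set. If at most $m$ branch points lie within $1/m$ of $\partial\Omega$, we prove that on compacta
$$|f-F|+\big|f^\#-|F'|\big|\le Cm^2\epsilon ,$$
where $C$ depends neither on the packing nor on the branch set (Theorem 3.1). So the error is $O(\epsilon)$ for branch sets that stay away from the boundary, however large they are. It tends to $0$ if there are $o(\epsilon^{-1/2})$ branch points, or if their distance to $\partial\Omega$ is much larger than $\epsilon^{1/2}$. The bound and both thresholds are sharp, already for hexagonal packings (Theorem 3.2). For rough $\Omega$ and continuous $\lambda$ we obtain Dubejko's theorem with no combinatorial hypothesis, and with $f^\#$ converging up to the boundary (Theorem 3.3).

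The proof in [D2] rests on quasiregularity and discrete polynomials. We instead treat the angle sum conditions as a nonlinear Poisson equation with point masses. Its linearization is well known ([CdV],[St]), as is the interpretation of the linearization by finite volumes [D4]. Our level set arguments adapt those of [Sta] and [BG] for elliptic equations. The main additional ingredients are an estimate on a single triangle that allows unbounded distortion, and an exact cancellation of the quadratic terms. These are proved in Section 2, and the theorems in Section 3.

## 2 Circle Packing Overview

Let $\mathbb K$ be a finite oriented triangulation of a closed disc. A *circle packing* for $\mathbb K$ assigns circles to vertices so that each face gives a positively oriented triple of externally tangent circles. It is *univalent* if the open discs are disjoint. The triangles spanned by the centers form its *carrier*. An interior vertex with angle sum $2\pi(k+1)$, $k\ge1$, is a *branch point*, and we always list and count it $k$ times. A list of interior vertices is a *branch structure* if each simple closed edge-path enclosing $l$ of its entries has at least $2l+3$ edges.

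**Theorem 2.1** ([D1]; see [D2, Theorem 2.3]). *Given positive boundary radii and a list of interior vertices, a packing with these boundary radii and branch points exists if and only if the list is a branch structure. It is unique up to rigid motions.*

Fix a univalent packing $\mathcal Q$ with radii $r_v\le\epsilon$, and identify vertices with centers. For a second packing $\widetilde{\mathcal Q}$ for $\mathbb K$, the *cp-map* $f$ sends centers to centers, and the *ratio function* is $f^\#(v)=\tilde r_v/r_v$. Both are extended affinely to faces. Constants in this section are absolute.

For a face $T$ with vertices $i,j,k$ put
$$s=r_i+r_j+r_k,\qquad \rho=\sqrt{r_ir_jr_k/s},\qquad \ell_{ij}=r_i+r_j,\qquad c_{ij}=\rho/\ell_{ij}.$$
Then $\rho$ is the inradius and $|T|=\rho s$ is the area. A *label* is a real function $u$ on vertices. We write $c_{ij}(u)$, $\alpha_i(u)$ and $\Theta_v(u)$ for the coefficients, angles and angle sums computed from the radii $r_ve^{u_v}$. The label of $\widetilde{\mathcal Q}$ is $\log f^\#$. Since $\rho$ and $\ell_{ij}$ are increasing and homogeneous of degree one in the radii,
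$$|\log c_{ij}(u)-\log c_{ij}(\bar u)|\le\operatorname{osc}_T(u-\bar u).\tag{2.1}$$
Differentiating $\tan(\alpha_i/2)=\rho/r_i$ gives $\partial\alpha_i/\partial u_j=c_{ij}(u)$ for $j\ne i$. Angles are invariant under scaling, so for two labels $u,\bar u$ and $w=u-\bar u$,
$$\alpha_i(u)-\alpha_i(\bar u)=\sum_{j\ne i}a_{ij}(w_j-w_i),\qquad a_{ij}=\int_0^1c_{ij}(\bar u+tw)\,dt>0.\tag{2.2}$$
This implies the usual comparison principle. Let $\partial W$ denote the set of vertices outside $W$ that are adjacent to $W$.

**Fact 2.2.** *If $\Theta_v(u)\ge\Theta_v(\bar u)$ on a set $W$ of interior vertices, then $\max_W(u-\bar u)\le\max_{\partial W}(u-\bar u)$.*

In particular, the label of a packing obeys the maximum principle, and it obeys the minimum principle on sets without branch points.

A quantity attached to faces will be regarded as a piecewise constant function on the carrier, and as zero outside it. For a function $\varphi$ on the carrier, $\varphi^*$ denotes its supremum on each face. For a function $\psi$ on vertices put
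$$g_\psi=\frac{\operatorname{osc}_T\psi}{s},\qquad J(u;\psi)=-\sum_v\big(\Theta_v(u)-\Theta_v(0)\big)\psi_v,\qquad \mathcal D(u,\psi)=\sum_T\sum_{ij}c_{ij}(u_i-u_j)(\psi_i-\psi_j),$$
where $ij$ runs over the three edges of $T$. By (2.2),
$$J(u;\psi)-J(\bar u;\psi)=\int E_\psi,\qquad E_\psi:=\frac1{|T|}\sum_{ij}a_{ij}(w_i-w_j)(\psi_i-\psi_j).\tag{2.3}$$
We abbreviate $E=E_w$. A *test function* is a function vanishing at all boundary vertices. A *truncation* of $w$ is a function $\beta\circ w$ with $\beta$ nondecreasing and 1-Lipschitz, $\beta(0)=0$.

The segments from the incenter to the points of tangency cut each face into three kites. The kites at $v$ form the *cell* of $v$. Let $\psi^\flat$ equal $\psi_v$ on this cell and $0$ off the carrier. The total variation of $\psi^\flat$ inside $T$ is $2\int_Tg_\psi$.

For a set $W$ of interior vertices, let $P(W)$ be the perimeter of the union of their cells. It equals $2\sum\rho$, summed over the faces with vertices both in and out of $W$. The diameters of the components of $W$ add up to at most $P(W)$. The coarea formula, for a test function $\psi\ge0$, and the isoperimetric inequality give
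$$\int_0^\infty P(\{\psi>t\})\,dt=2\int g_\psi,\qquad \sum_{T\cap W\neq\emptyset}|T|\le P(W)^2+2\epsilon P(W).\tag{2.4}$$

**Lemma 2.3.** *Let $w=u-\bar u$, and suppose $\operatorname{osc}_T\bar u\le1$. Then the following hold on $T$.*

(1) *If $\psi$ is a truncation of $w$, then*
$$E_\psi\ge\frac{g_wg_\psi}{3(1+\operatorname{osc}_Tw)},\qquad g_\psi\le2\sqrt{E_\psi}+9\epsilon E_\psi .$$
*Consequently $Hg_\psi\le\frac12E_\psi+4H^2$ whenever $0\le H\le 1/(36\epsilon)$.*

(2) *We have*
$$\frac1{|T|}\sum_{ij}|a_{ij}-c_{ij}|\,\ell_{ij}|w_i-w_j|\le C(\epsilon E+g_w\operatorname{osc}_T\bar u),\qquad \frac1{|T|}\sum_{ij}a_{ij}\ell_{ij}|w_i-w_j|\le C(\sqrt E+\epsilon E).$$

*Proof.* Let $\omega=\operatorname{osc}_Tw$. By (2.1),
$$a_{ij}\ge c_{ij}\int_0^1e^{-1-t\omega}dt\ge\frac{\rho}{3s(1+\omega)}.$$
All terms of $E_\psi$ are nonnegative. Keeping the edge that joins the extreme values of $w$ gives the first inequality. Since $g_\psi\le g_w$ and $\omega\le3\epsilon g_w$, it follows that $g_\psi^2\le3E_\psi+9\epsilon E_\psi g_\psi$. This proves (1).

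In (2), the second inequality follows from the first and (1). We prove the first. If $\omega\le2$, then $|a_{ij}-c_{ij}|\ell_{ij}\le C\rho(\omega+\operatorname{osc}_T\bar u)$ by (2.1), and $\rho\omega^2\le C\epsilon|T|E$ by (1). This suffices.

Let $\omega>2$. Now (1) gives $\rho\omega\le C\epsilon|T|E$, so it is enough to bound each $a_{ij}\ell_{ij}|w_i-w_j|$ by $C\epsilon|T|E$. This is clear if $|w_i-w_j|\ge1$. Otherwise $|w_k-w_i|>1$. With all radii and coefficients taken at the label $\bar u+tw$,
$$\frac d{dt}c_{ij}=\frac{\rho}{2s}(w_k-w_i)+c_{ij}\Big(\frac{r_i+r_k}{2s}-\frac{r_j}{r_i+r_j}\Big)(w_j-w_i)\le c_{ik}|w_k-w_i|+c_{ij}.$$
Gronwall's inequality gives $a_{ij}\le C(c_{ij}+a_{ik}|w_k-w_i|)\le C(c_{ij}+|T|E)$. Multiplying by $\ell_{ij}\le2\epsilon$ finishes the proof. $\square$

**Lemma 2.4.** *Let $\psi$ be a test function. On the faces where $\psi\not\equiv0$, let $\phi$ be $C^2$ and let $\gamma$ be Lipschitz.*

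(1) $\big|\mathcal D(\phi,\psi)+\int\psi^\flat\Delta\phi\big|\le C\int s|D^2\phi|^*g_\psi$.

(2) *If $\epsilon(|\nabla\phi|+|\nabla\gamma|)\le1$, then*
$$\Big|J(\phi+\gamma;\psi)+\int\psi^\flat\Delta\phi\Big|\le C\int\big(s|D^2\phi|+s|\nabla\phi|^2+|\nabla\gamma|\big)^*g_\psi .$$

*Proof.* Apply the divergence theorem in each cell. Inside $T$, the cells of $i$ and $j$ share a segment of length $\rho$ perpendicular to the edge $ij$. The flux of $\nabla\phi$ through it differs from $c_{ij}(\phi_j-\phi_i)$ by at most $C\rho s|D^2\phi|^*$. Multiplying by $|\psi_i-\psi_j|\le sg_\psi$ and summing gives (1).

By (2.1) and (2.3), $J(\phi+\gamma;\psi)$ differs from $\mathcal D(\phi+\gamma,\psi)$ by at most $C\int s(|\nabla(\phi+\gamma)|^*)^2g_\psi$. Also $|\mathcal D(\gamma,\psi)|\le2\int|\nabla\gamma|^*g_\psi$. This gives (2). $\square$

The next lemma says that the quadratic part of $J$ cancels, although the packing has no symmetry.

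**Lemma 2.5.** *For real-linear $p,q:\mathbf C\to\mathbf R$ let*
$$\mathcal C_T(p,q)=\sum_{ij}\frac d{dt}c_{ij}(tp)\Big|_{t=0}(p_i-p_j)(q_i-q_j).$$
*Then $\mathcal C_T=\sum_{v\in T}\mathcal C_{T,v}$, where the forms $\mathcal C_{T,v}$ are quadratic in $p$, linear in $q$, have coefficients $O(\epsilon|T|)$, and satisfy $\sum_{T\ni v}\mathcal C_{T,v}=0$ at each interior vertex $v$.*

*Proof.* Orient the edges of $T$ counterclockwise, and let $n=n_{ij}$ be the unit vector from $i$ to $j$. The incenter $o$ has barycentric weights $(s-r_v)/2s$. The vectors from the vertices $i$ and $j$ to $o$ are $(r_i+\mathrm i\rho)n$ and $(-r_j+\mathrm i\rho)n$. Hence
$$\frac d{dt}\log c_{ij}(tp)\Big|_{t=0}=p(o)-\frac{r_ip_i+r_jp_j}{r_i+r_j}=p(\omega n),\qquad \omega=r_i-r_j+\mathrm i\rho .$$
So $\mathcal C_T=\sum\rho\ell_{ij}\,p(\omega n)p(n)q(n)$. Its coefficients are fixed linear combinations of the three sums
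$$\sum\rho\ell_{ij}\omega n,\qquad\sum\rho\ell_{ij}\bar\omega n,\qquad\sum\rho\ell_{ij}\omega n^3$$
and their conjugates. It suffices to split each of these sums among the vertices.

As $\sum\ell_{ij}n=0$, the first two sums both equal $\sum_ir_i^2\rho(n_{ij}+n_{ik})$. Summed around an interior vertex $i$, the vectors $\rho(n_{ij}+n_{ik})$ give the integral of the unit normal over the boundary of its cell, which is $0$.

For the third sum, the differences of the cubes of the two vectors to $o$ add up to $0$ around $T$. These differences are $(r_i^3+r_j^3+3\mathrm i\rho\ell_{ij}\omega)n^3$. So the third sum equals $\frac{\mathrm i}3\sum_ir_i^3(n_{ij}^3-n_{ik}^3)$, with $i,j,k$ counterclockwise. These terms telescope around an interior vertex, and $|n_{ij}^3-n_{ik}^3|\le3\alpha_i\le6\rho/r_i$.

In each case the term at $i$ is $O(r_i^2\rho)=O(\epsilon|T|)$. $\square$

## 3 The Main Result

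Let $\Omega$ be a bounded simply connected domain, let $d(z)=\operatorname{dist}(z,\partial\Omega)$ for $z\in\Omega$, and let $\tau$ map $\Omega$ conformally onto the unit disc. Let $\lambda:\partial\Omega\to(0,\infty)$ be continuous, and let $h$ be the harmonic extension of $\log\lambda$. The analytic function $F$ with *boundary data* $\lambda$ and critical points $b_j$ is defined, up to a rigid motion, by
$$\log|F'|=h+\sum_j\log\Big|\frac{\tau-\zeta_j}{1-\bar\zeta_j\tau}\Big|,\qquad\zeta_j=\tau(b_j).\tag{3.1}$$

We say that $\mathcal Q$ *$\epsilon$-fills* $\Omega$ if it is univalent, its radii are at most $\epsilon$, and $\{d\ge\epsilon\}\subset\operatorname{carr}(\mathcal Q)\subset\Omega$. Nothing is assumed about degrees or about ratios of radii. A packing $\widetilde{\mathcal Q}$ for the same complex has *boundary data* $\lambda$ if $|\log f^\#(v)-\log\lambda(z_v)|\le\epsilon$ at each boundary vertex $v$, where $z_v$ is a nearest point of $\partial\Omega$.

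**Theorem 3.1.** *Let $\Omega$ be a Jordan domain, with $\partial\Omega$ and $\lambda$ of class $C^3$. Let $\mathcal Q$ $\epsilon$-fill $\Omega$, and let $\widetilde{\mathcal Q}$ have boundary data $\lambda$ and arbitrary branch points $b_j$. Let $f$ be the cp-map and let $F$ be given by (3.1).*

(1) *Suppose there are at most $N$ branch points, $N\ge1$, and put $\delta(z)=\min(1,\min_j|z-b_j|)$. Then, with $C=C(\Omega,\lambda)$,*
$$\big|\log f^\#(v)-\log|F'(v)|\big|\le\frac{CN^2\epsilon}{\delta(v)}\qquad\text{at every vertex with }\delta(v)\ge CN\epsilon .$$

(2) *For each compact $K\subset\Omega$ there is $C=C(\Omega,\lambda,K)$ with the following property. Suppose $\epsilon\le1/C$, $m\ge1$, and at most $m$ branch points satisfy $d(b_j)<1/m$. Then, after a rigid motion of $\widetilde{\mathcal Q}$,*
$$|f-F|+\big|f^\#-|F'|\big|\le Cm^2\epsilon\quad\text{on }K .$$

**Theorem 3.2.** *Let $\Omega$ be a smooth Jordan domain in the upper half-plane containing $\{|z|<2,\ \operatorname{Im}z>0\}$, and let $\lambda\equiv1$. Let $\mathcal Q$ be a portion of the regular hexagonal packing of radius $\epsilon$, with horizontal rows, which $3\epsilon$-fills $\Omega$ and contains all faces lying in that half-disc. In a row other than the lowest, at height $y_0$, take $N$ consecutive vertices whose midpoint is within $\epsilon$ of the imaginary axis.*

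*There are $c,C>0$, depending only on $\Omega$, such that if $C\le N\le c/\epsilon$ and $y_0\le c$, then these vertices are the branch points of a packing with $f^\#=1$ on the boundary, and at a vertex $v$ nearest to $\mathrm i/8$,*
$$\log f^\#(v)\le-cN^2\epsilon,\qquad\log|F'(v)|\ge-CNy_0 .$$

**Theorem 3.3.** *Let $\Omega$ be any bounded simply connected domain, let $\lambda$ be continuous and positive, and let $F$ have boundary data $\lambda$ and critical points $x_1,\dots,x_N$. Let $\mathcal Q_n$ $\epsilon_n$-fill $\Omega$, where $\epsilon_n\to0$. For large $n$ there are packings $\widetilde{\mathcal Q}_n$ with boundary data $\lambda$ and branch points $b_j(n)\to x_j$, $1\le j\le N$. For every such sequence,*
$$\sup_{\operatorname{carr}(\mathcal Q_n)}\big|f_n^\#-|F'|\big|\to0,$$
*and, after rigid motions, $f_n\to F$ uniformly on compacta.*

**Corollary 3.4.** *Let $\Omega,\lambda,K,\mathcal Q,\epsilon$ be as in Theorem 3.1(2). Let $F$ be given by (3.1) with a finite or infinite sequence of critical points $x_j$ satisfying $\sum d(x_j)<\infty$. For each $N\ge1$ there is a packing with boundary data $\lambda$ and at most $N$ branch points for which*
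$$|f-F|+\big|f^\#-|F'|\big|\le C(\Omega,\lambda,K)\Big(N^2\epsilon+\sum_{j>N}d(x_j)\Big)\quad\text{on }K .$$

*Remark* 3.5. Take the second row in Theorem 3.2, so that $y_0\le4\epsilon$. For $N$ large and $N\epsilon$ small, the error is then at least $c\min(1,N^2\epsilon)$. So Theorem 3.1(2), with $m=N$, is sharp. If $\epsilon^{-1/2}\ll N\ll\epsilon^{-1}$, then $|F'|\to1$ on compacta, and yet $f^\#(v)\to0$.

Now take $y_0\sim a\sqrt\epsilon$ and $N\sim a'/\sqrt\epsilon$, where $a>0$ is arbitrary and $a'/a$ is large. The error again does not tend to $0$. Thus neither threshold in the introduction can be improved.

*Remark* 3.6. The hypothesis on $\mathcal Q_n$ in Theorem 3.3 says only that the radii tend to $0$ and the carriers exhaust $\Omega$. So that theorem contains [D2, Theorem 3.1].

The existence statements depend on the following lemma.

**Lemma 3.7.** *If $\mathcal Q$ $\epsilon$-fills $\Omega$ and $d(x_j)\ge30N\epsilon$ for $1\le j\le N$, then there is a branch structure $b_1,\dots,b_N$ with $|b_j-x_j|\le25N\epsilon$.*

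*Proof.* Suppose a vertex $v$ is enclosed by a cycle of at most four edges. The discs of the cycle cover it, so one of them, centered at $v'$, subtends an angle at least $\pi/2$ at $v$. Then $r_v+r_{v'}\le|v-v'|\le\sqrt2\,r_{v'}$, whence $r_{v'}>2r_v$. Repeating this step, we reach a vertex within $3\epsilon$ of $v$ that is enclosed by no such cycle.

Order the $x_j$ by real part, and choose a vertex $b_j$ of this kind within $5\epsilon$ of $x_j+20j\epsilon$. The $b_j$ are interior, and their real parts differ by at least $10\epsilon$. A cycle enclosing one of them has at least five edges. A cycle enclosing $l\ge2$ of them has length at least $20(l-1)\epsilon$, so it has at least $10(l-1)\ge2l+3$ edges. $\square$

*Proof of Theorem 3.1(1).* Constants depend only on $\Omega$ and $\lambda$. The functions $h$ and $\tau$ are $C^2$ on $\overline\Omega$, and $\tau$ is bi-Lipschitz. By Theorem 2.1 and Fact 2.2 we may assume, at a cost $O(\epsilon)$, that $u=\log f^\#$ equals $h$ at boundary vertices. With $\mu=2\pi\sum\delta_{b_j}$, we have $J(u;\psi)=-\mu(\psi)$ for test functions $\psi$.

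We compare $u$ with a smoothed version of $\log|F'|$. Steps 1–5 bound the difference in the Lorentz space $L^{2,\infty}$ (weak $L^2$), the dual of $L^{2,1}$. Step 6 makes the bound pointwise.

**Step 1: The comparison label.** Let $R=C_0N\epsilon$, with $C_0\ge2$ to be fixed. We may assume $R\le1$, since otherwise the assertion is empty. Put
$$V=\frac12\sum_j\log\frac{|\tau-\zeta_j|^2+R^2}{|1-\bar\zeta_j\tau|^2+R^2},\qquad\Lambda_j=\frac1{|z-b_j|+R},\qquad\Lambda=1+\sum_j\Lambda_j .$$
Then $V=0$ on $\partial\Omega$, $|\nabla V|\le C\Lambda$, $|D^2V|\le C\Lambda^2$, and $\int_\Omega|\Delta V|\le4\pi N$. Moreover
$$0\le h+V-\log|F'|\le\frac12\sum_j\log\Big(1+\frac{CR^2}{|z-b_j|^2}\Big),\tag{3.2}$$
and the right side has $L^2$ norm at most $CNR$. Note that $\epsilon\Lambda\le2/C_0$, that $\|\Lambda\|_{2,\infty}\le CN$, and that $\Lambda$ changes by a factor at most $2$ over a distance $2\epsilon$.

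Let $S=\{d<10\epsilon\}$. Let $\chi$ be $0$ for $d\le\epsilon$, $1$ for $d\ge2\epsilon$, and linear in $d$ in between. Define
$$\bar u=h+\chi V,\qquad w=u-\bar u .$$
Then $w$ is a test function. Since $|V|\le C\epsilon\Lambda$ on $S$, we have $|\nabla\bar u|\le C\Lambda$. Lemma 2.4(2), with $\phi=h+V$ and $\gamma=(\chi-1)V$, gives for test functions
$$|J(u;\psi)-J(\bar u;\psi)|\le6\pi N\|\psi\|_\infty+\int Hg_\psi,\qquad H=C(\epsilon\Lambda^2+\Lambda\mathbf 1_S).\tag{3.3}$$
The constants so far are independent of $C_0$. We fix $C_0$ so large that this use of Lemma 2.4 is legitimate, that $\operatorname{osc}_T\bar u\le1$ on all faces, and that $36\epsilon H\le1$. From now on $R\asymp N\epsilon$.

For $\sigma>0$ we have
$$\int_{\{\epsilon\Lambda\le\sigma\}}H^2\le CN^2\sqrt\sigma,\qquad\text{and in particular}\quad\int_\Omega H^2\le CN^2 .\tag{3.4}$$
To see this we may take $\sigma\le1$. The bound on $\|\Lambda\|_{2,\infty}$ shows that $\epsilon^2\Lambda^4$ contributes at most $CN^2\sigma^2$. The part of $S$ in a disc of radius $r$ has area at most $C\epsilon r$, so $\int_S\Lambda_j^{3/2}\le C\sqrt\epsilon$. By Minkowski's inequality $\int_S\Lambda^{3/2}\le CN^{3/2}\sqrt\epsilon$. Multiplying by $\sqrt{\sigma/\epsilon}$ bounds the contribution of $\Lambda^2\mathbf 1_S$.

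**Step 2: Removing the very negative values of $u$.** Let $A(t)$ be the area of the faces having a vertex with $|w|>t$, and put
$$X(L)=\sup_{0<t\le LN}\frac{t\sqrt{A(t)}}{NR}.$$
Since $X(L)\le CL/R$, there is a least $L\in\{1,2,4,\dots\}$ with $X(L)\le L^2$. We shall prove that for this $L$,
$$X(L)\le CL^{3/2}.\tag{3.5}$$
If $L>1$, then $X(L)\ge X(L/2)>L^2/4$. So (3.5) will give $L\le C$.

Take $\psi=\operatorname{sgn}(w)\min\big((|w|-LN)_+,N\big)$ in (3.3). Lemma 2.3(1) and (3.4) give $\int E_\psi\le CN^2$. Since $A(LN)\le L^2R^2$, the same lemma gives $\int g_\psi\le CLNR$. By (2.4) there is $t\in(LN,LN+N)$ for which $\{w>t\}$ and $\{w<-t\}$ have perimeter at most $CLR$.

If $W$ is a component of either set, then $\bar u$ varies by at most $CLN$ on $W\cup\partial W$. So the maximum principle for $u$ gives $w\le CLN$ everywhere.

On each component $W$ of $\{w<-t\}$, replace $u$ by $\max(u,k_W)$, where $k_W=\min_{W\cup\partial W}\bar u-t$. Call the new label $\hat u$, and put $\hat w=\hat u-\bar u$. Then $|\hat w|\le CLN$, and $\{|\hat w|>t'\}=\{|w|>t'\}$ for $t'\le LN$.

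At every vertex, including those on the boundary, put $\hat\mu_v=\mu_v+\Theta_v(\hat u)-\Theta_v(u)$. We claim $\hat\mu_v\ge0$. If $\hat u_v=u_v$, this follows from $\hat u\ge u$ and (2.2). Otherwise $v$ is an interior local minimum of $\hat u$, because $\hat u\ge k_W$ on $W\cup\partial W$. Then $\hat\mu_v=\Theta_v(\hat u)-2\pi\ge0$.

By the minimum principle, only components containing a branch point are altered, and there are at most $N$ of these. Consider the union of the faces meeting them. Each of its connected pieces has diameter at most $CLR+CN\epsilon\le CLR$. The measures $\hat\mu$ and $\mu$ agree off these pieces. They have equal mass on each piece, because the angles of a triangle add up to $\pi$. Therefore
$$\|\hat\mu\|\le2\pi N,\qquad|\hat\mu(\phi)-\mu(\phi)|\le CLNR\operatorname{Lip}\phi,\qquad\hat u=u\ \text{ where }\delta\ge CLR .\tag{3.6}$$

In particular, (3.3) holds for $\hat u$. In Steps 3–5, $E_\psi$ and $E$ refer to the pair $\hat u,\bar u$, and $g=g_{\hat w}$. Testing with $\hat w$ and using Lemma 2.3(1), we get
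$$\int E\le CLN^2,\qquad\|g\|_2^2\le CLN\int E\le CL^2N^3 .\tag{3.7}$$

**Step 3: A weighted estimate.** We show that
$$\int\epsilon\Lambda g\le CL^{3/2}NR .\tag{3.8}$$
Fix $\sigma\in\{1,\frac12,\frac14,\dots\}$. The set $Z=\{\sigma/2<\epsilon\Lambda\le\sigma\}$ has area at most $CR^2/\sigma^2$.

Let $\eta=\min\big(1,(3-\epsilon\Lambda/\sigma)_+\big)$, and let $\eta_T$ be its least value at the vertices of $T$. Then $\eta_T=1$ on faces meeting $Z$, and the faces on which $\eta\not\equiv0$ lie in $\{\epsilon\Lambda\le6\sigma\}$. We have $|\nabla\Lambda|\le\Lambda/R$, $|\nabla\Lambda|^2\le\Lambda\sum\Lambda_j^3$, and $\int\sum\Lambda_j^3\le C/\epsilon$. Hence
$$|\nabla\eta|\le C/R,\qquad\big\||\nabla\eta|^*\big\|_2\le C\sigma^{-1/2}.$$

Let $t=N\sigma^{3/4}$, and let $\psi$ be $\hat w$ truncated to $[-t,t]$. The product rule on each edge and Lemma 2.3(2) give
$$E_{\eta\psi}\ge\eta_TE_\psi-Ct|\nabla\eta|^*(\sqrt E+\epsilon E),\qquad g_{\eta\psi}\le\eta_Tg_\psi+2t|\nabla\eta|^* .$$
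Insert $\eta\psi$ in (3.3) and use $Hg_\psi\le\frac12E_\psi+4H^2$. By (3.4) and (3.7),
$$\int\eta_TE_\psi\le CNt+C\int\eta_TH^2+Ct\int|\nabla\eta|^*(\sqrt E+\epsilon E+H)\le CLN^2\sigma^{1/4}.$$

We have $E=E_\psi$ except on faces of total area $A(t)\le L^4R^2\sigma^{-3/2}$. The part of $Z$ in those faces has area at most $\sqrt{A(t)|Z|}\le CL^2R^2\sigma^{-7/4}$. The Cauchy–Schwarz inequality on each of the two parts of $Z$ gives
$$\int_Z\epsilon\Lambda\sqrt E\le C\sigma\Big(\frac R\sigma\sqrt L\,N\sigma^{1/8}+LR\sigma^{-7/8}\sqrt L\,N\Big)\le CL^{3/2}NR\,\sigma^{1/8}.$$
Sum over $\sigma$ and use $g\le2\sqrt E+9\epsilon E$ to obtain (3.8).

**Step 4: Linearization.** Let $\phi$ be a smooth function on $\mathbf C$ with
$$\|\nabla\phi\|_\infty\le C,\qquad\|D^2\phi\|_2+\big\||D^2\phi|^*\big\|_{2,1}\le C,\qquad|\phi|\le C\epsilon\ \text{ on }S.\tag{3.9}$$
We claim that
$$J(\hat u;\phi)-J(h;\phi)=\mathcal D(\hat u-h,\phi)+O(L^{3/2}NR).\tag{3.10}$$
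By Lemma 2.3(2), (3.7) and (3.8),
$$J(\hat u;\phi)-J(\bar u;\phi)=\mathcal D(\hat w,\phi)+O(L^{3/2}NR).$$
By (2.1), $J(h;\phi)=\mathcal D(h,\phi)+O(\epsilon)$. It remains to estimate $J(\bar u;\phi)-\mathcal D(\bar u,\phi)$.

By (2.1), every face contributes $O(|T|\epsilon\Lambda^2)$ to this difference. On a face in $\{d\ge2\epsilon\}$ we can say more. The first two derivatives of $t\mapsto\log c_{ij}(t\bar u)$ are $O(\operatorname{osc}_T\bar u)$ and $O((\operatorname{osc}_T\bar u)^2)$, by the explicit formula for $c_{ij}$. Expand to first order in $t$, and replace $\bar u$ and $\phi$ by their affine Taylor polynomials. The remainders have Lipschitz constants $O(\epsilon\Lambda^2)$ and $O(\epsilon|D^2\phi|^*)$ on $T$. By Lemma 2.5, the contribution of $T$ is therefore
$$\frac12\sum_{v\in T}\mathcal C_{T,v}\big(D\bar u(v),D\phi(v)\big)+O\big(|T|\epsilon^2(\Lambda^3+\Lambda^2|D^2\phi|^*)\big).$$
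The main terms cancel around each vertex with $d(v)\ge4\epsilon$. The remaining main terms, and the remaining faces, belong to $S$. So the total is at most
$$C\epsilon\int_S\Lambda^2+C\epsilon^2\int_\Omega\Lambda^3+C\epsilon\int\Lambda|D^2\phi|^*\le CN^2\epsilon .$$
Here we used (3.4), $\epsilon\Lambda\le1$ and $\|\Lambda\|_{2,\infty}\le CN$. This proves (3.10).

**Step 5: Duality.** We evaluate both sides of (3.10).

The left side is $-\sum\nu_v\phi_v$, where $\nu_v=\Theta_v(\hat u)-\Theta_v(h)$. At interior vertices $\nu_v=\hat\mu_v-\theta_v$, with $\theta_v=\Theta_v(h)-2\pi$. Lemma 2.4(2) gives $|\sum\theta_v\psi_v|\le C\max_T\operatorname{osc}_T\psi$ for test functions $\psi$. Hence $\sum_{\rm int}|\theta_v|\le C$ and $\sum_{\rm int}\theta_v\phi_v=O(\epsilon)$.

Let $\psi$ equal $\operatorname{sgn}\nu_v$ on the boundary and be harmonic for the weights $a_{ij}$ of the pair $\hat u,h$. Since $\hat u-h$ is a test function, (2.3) gives $\sum\nu_v\psi_v=0$. As $|\psi|\le1$, we get $\sum_{\rm bd}|\nu_v|\le\sum_{\rm int}|\nu_v|\le CN$. Together with (3.6) and (3.9), this shows that the left side of (3.10) is $-\mu(\phi)+O(LNR)$.

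For the right side, note that $g_{\hat u-h}\le g+C\Lambda$, and that $(\hat u-h)^\flat=\hat w^\flat+V+O(\epsilon\Lambda)$ on $\Omega$. Lemma 2.4(1), (3.7) and (3.2) give
$$\mathcal D(\hat u-h,\phi)=-\int\hat w^\flat\Delta\phi-\int_\Omega(\log|F'|-h)\Delta\phi+O(LNR).$$
By Green's formula the second integral is $\mu(\phi)+O(N\epsilon)$, since $\phi=O(\epsilon)$ on $\partial\Omega$. We conclude that
$$\Big|\int\hat w^\flat\Delta\phi\Big|\le CL^{3/2}NR .\tag{3.11}$$

Now let $\|G\|_{L^{2,1}(\Omega)}\le1$, and solve $\Delta\phi_0=G$ in $\Omega$ with zero boundary values. The solution operator maps $L^p$ boundedly into $W^{2,p}$ for $1<p<\infty$ [GT, Chapter 9]. By extension and real interpolation, $\phi_0$ has a compactly supported extension to $\mathbf C$ with $\|D^2\phi_0\|_{2,1}\le C$. Since $1/|z|\in L^{2,\infty}$, also $\|\nabla\phi_0\|_\infty\le C$.

Let $\phi=\phi_0*\kappa_\epsilon$, where $\kappa_\epsilon$ is a radial mollifier supported in $|z|\le\epsilon$. Then (3.9) holds, because $|D^2\phi|^*$ is bounded by a multiple of the maximal function of $|D^2\phi_0|$.

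On a disc of radius $2\epsilon$, the $L^2$ distance of $\hat w^\flat$ from its mean is at most $C$ times its total variation there, by the Sobolev–Poincaré inequality. This is at most $C\epsilon$ times the $L^2$ norm of $g$ on the doubled disc. Summing squares over a cover of bounded overlap gives
$$\|\hat w^\flat*\kappa_\epsilon-\hat w^\flat\|_2\le C\epsilon\|g\|_2\le CLNR.$$
So (3.11) yields $|\int\hat w^\flat G|\le CL^{3/2}NR$, that is, $\|\hat w^\flat\|_{2,\infty}\le CL^{3/2}NR$. On each face the largest vertex value of $|\hat w|$ is at most $|\hat w^\flat|+3\epsilon g$. This proves (3.5).

Thus $L\le C$. In summary, $|\hat w|\le CN$, $\hat u=u$ where $\delta\ge CR$, and for all $t>0$,
$$\text{the faces having a vertex with }|\hat w|>t\text{ have total area at most }C(NR/t)^2.\tag{3.12}$$

**Step 6: The pointwise bound.** Let $v$ maximize $\delta|\hat w|$ over all vertices. Put $M=|\hat w(v)|$, $\delta_0=\delta(v)$ and $Y=M\delta_0/(NR)$. Where $\delta\ge R$, (3.2) gives
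$$\big|\bar u-\log|F'|\big|\le CNR/\delta .$$
So it suffices to bound $Y$, and we may suppose that $Y$ is large.

Since $M\le CN$, we have $\delta_0\ge cYR$. In the disc $B=\{|z-v|<\delta_0/2\}$ we therefore have $\hat u=u$, $|\hat w|\le2M$, and $|\bar u-\log|F'||\le M/8$. Assume $\hat w(v)=M$. The other sign is treated in the same way, as $B$ contains no branch point. At vertices in $B$ put
$$w_1=u-\log|F'|-\gamma,\qquad\gamma=\tfrac14M+48M|z-v|^2/\delta_0^2 .$$
Then $w_1(v)\ge M/2$. Wherever $w_1>0$ we have $|z-v|<\delta_0/4$ and $\hat w>M/8$.

For $t\ge0$, the function $\psi=(w_1-t)_+$, extended by $0$, is thus a test function. Let $Z_t\subset B$ be the union of the faces on which $\psi\not\equiv0$. In $B\cap\Omega$, the first and second derivatives of $\log|F'|$ are $O(N/\delta_0)$ and $O(N/\delta_0^2)$, and $\epsilon N/\delta_0\le C/Y$. Lemma 2.4(2) gives, for the pair $u$ and $\log|F'|+\gamma$,
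$$\int E_\psi\le C\Big(\frac{N^2\epsilon}{\delta_0^2}+\frac M{\delta_0}\Big)\int g_\psi\le\frac{CM}{\delta_0}\int g_\psi .$$
As $\epsilon M/\delta_0$ is small, Lemma 2.3(1) and the Cauchy–Schwarz inequality give $\int g_\psi\le C(M/\delta_0)|Z_t|$. Writing $P(t)=P(\{w_1>t\})$, we obtain from (2.4)
$$I(t):=\int_t^\infty P\le\frac{CM}{\delta_0}|Z_t|\le\frac{CM}{\delta_0}\big(P(t)^2+2\epsilon P(t)\big).$$

For $t\le M/4$ we have $P(t)\ge\epsilon$. Otherwise the component of $v$ in $\{w_1>t\}$ would have diameter at most $\epsilon$, and the maximum principle for $u$ would give
$$w_1(v)\le t+CN\epsilon/\delta_0\le M/4+CM/Y<M/2.$$
Hence $-(\sqrt I)'\ge c\sqrt{\delta_0/M}$ on $(0,M/4)$. It follows that $I(0)\ge cM\delta_0$, and so $|Z_0|\ge c\delta_0^2$. But (3.12) gives $|Z_0|\le C\delta_0^2/Y^2$. Thus $Y\le C$. $\square$

*Proof of Theorem 3.1(2).* The cp-map need not have bounded Lipschitz constant on thin faces, so we first modify it. Cut each kite into two right triangles, and map these affinely onto the corresponding triangles of $\widetilde{\mathcal Q}$. This defines a continuous, orientation-preserving map $\check f$. Its singular values on $T$ are ratios of radii and of inradii, so they lie between $\min_Tf^\#$ and $\max_Tf^\#$. Since $f^\#\le C$ by the maximum principle,
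$$|\check f-f|\le C\epsilon,\qquad|\bar\partial\check f|+\big||\partial\check f|-f^\#\big|\le2\operatorname{osc}_Tf^\#.\tag{3.13}$$

Choose domains $K\subset\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset\Omega$ of the form $\{|\tau|<r\}$. Put
$$\vartheta=m^2\epsilon,\qquad\Sigma=1+\sum_j(1-|\zeta_j|).$$
We may assume that $\vartheta$ is small, because $f^\#$ and $F'$ are bounded. There are at most $Cm\Sigma$ branch points, and at most $C\Sigma$ of them lie in $\Omega_3$. By (3.1) and Cauchy's estimate,
$$|F'|+|F''|\le Ce^{-c\Sigma}\quad\text{on }\Omega_3 .\tag{3.14}$$

*Case 1: $\Sigma\le\vartheta^{-1/10}$.* By part (1) there is $\delta_1=C\vartheta\Sigma^2$ such that $|\log f^\#-\log|F'||\le\delta_1/\delta$ at vertices with $\delta\ge\delta_1$. Near $\overline\Omega_2$ we have $|F'|\le C\delta e^{-c\Sigma}$. So at such vertices near $\overline\Omega_2$,
$$\big|f^\#-|F'|\big|\le C\delta_1e^{-c\Sigma}\le C\vartheta .\tag{3.15}$$
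A component $W$ of the vertices with $\delta<\delta_1$ that meets $\Omega_2$ has diameter at most $C\Sigma\delta_1$, which is small. On $\partial W$ we have $\delta\le\delta_1+2\epsilon$, and so $f^\#\le C\delta_1e^{-c\Sigma}$. By the maximum principle, (3.15) holds on $W$ too. This proves the estimate for $f^\#$. By (3.13), it also gives $\bar\partial\check f=O(\vartheta)$ on faces in $\Omega_2$.

For the maps we use a simple case of John's rigidity theorem [J]. *If $q$ is Lipschitz on the unit disc and $|\bar\partial q|+||\partial q|-1|\le\eta$, with $\eta$ small, then $q$ is within $C\eta$ of a rigid motion on $\{|z|<1/2\}$.* Indeed, subtracting the Cauchy transform of $\bar\partial q$ gives an analytic $G$ with $\|q-G\|_\infty+\|\partial q-G'\|_2\le C\eta$. By normal families, $1/2\le|G'|\le2$ on $\{|z|<3/4\}$ when $\eta$ is small. There $\log|G'|$ is harmonic with $L^2$ norm $O(\eta)$. So $G'$ is within $C\eta$ of a unimodular constant on $\{|z|<1/2\}$.

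Choose a level curve $\Gamma$ of $|\tau|$, in the middle third between $\partial\Omega_1$ and $\partial\Omega_2$, on which $\delta\ge c/\Sigma$. Within distance $c/(2\Sigma)$ of $\Gamma$ we have $|F''/F'|\le C\Sigma^2$. Cover $\Gamma$ by a chain of $O(\Sigma^2)$ discs $B_k$ of radius $c'\Sigma^{-2}$, with consecutive centers at most half a radius apart.

If $c'$ is small, then on $10B_k$ the map $F$ is injective with nearly constant derivative, and $\check f\circ F^{-1}$ has singular values $1+O(\vartheta\Sigma^3)$. So there are rigid motions $I_k$ with
$$|\check f-I_k\circ F|\le C\vartheta\Sigma^3\operatorname{diam}F(B_k)\quad\text{on }B_k .$$
Comparing these on the overlaps shows that the rotation parts of $I_k$ and $I_{k+1}$ differ by $O(\vartheta\Sigma^3)$. By (3.14), $|I_k-I_{k+1}|\le C\vartheta\Sigma^3e^{-c\Sigma}$ on $F(\Omega_3)$. Summing along the chain gives $|\check f-I_1\circ F|\le C\vartheta$ on $\Gamma$.

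Inside $\Gamma$, the function $\check f-I_1\circ F$ differs from an analytic function by the Cauchy transform of $\bar\partial\check f$, which is $O(\vartheta)$. The maximum modulus principle finishes this case.

*Case 2: $\Sigma>\vartheta^{-1/10}$.* Delete branch points until $\vartheta^{-1/10}-1<\Sigma\le\vartheta^{-1/10}$, keeping the boundary radii. The new packing exists by Theorem 2.1, and its ratio function dominates $f^\#$ by Fact 2.2. Case 1 and (3.14) show that $f^\#+|F'|\le C\vartheta$ near $\overline\Omega_1$. So $\check f$ and $F$ both oscillate by $O(\vartheta)$ on $\Omega_1$, and a translation gives the result. $\square$

*Proof of Corollary 3.4.* Discard the $x_j$ with $j>N$ or $d(x_j)<30N\epsilon$, and move the others as in Lemma 3.7. Let $\widetilde{\mathcal Q}$ be given by Theorem 2.1. On compact subsets of the disc, a Blaschke factor with zero $\zeta$ is a Lipschitz function of $\zeta$, and it is within $C(1-|\zeta|)$ of a unimodular constant. Up to a unimodular factor, these operations therefore change $F'$ on compacta by $O(N^2\epsilon+\sum_{j>N}d(x_j))$. Now apply Theorem 3.1(2). $\square$

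*Proof of Theorem 3.2.* A cycle enclosing $l\ge1$ of the chosen vertices meets their row on both sides of them, at two vertices at least $l+1$ steps apart. Neither arc between these two vertices can run straight along the row, so each arc has at least $l+2$ edges. Thus we have a branch structure. The bound on $\log|F'(v)|$ is immediate from (3.1).

We bound $u=\log f^\#$ by a barrier. Note that $u\le0$ by the maximum principle. Let $z_0$ lie directly under the midpoint of the branch points, on the line of the next row down, and write $z-z_0=x+\mathrm iy$. Put $\ell=N\epsilon/4$ and $r=|z-z_0+\mathrm i\ell|$. For a small absolute constant $\kappa>0$, define on $\{y\ge0\}$
$$\xi+\mathrm i\eta=\frac{-\ell}{z-z_0+\mathrm i\ell},\qquad\Phi=\kappa N(-\eta+2\xi^2-3\eta^2).$$
Then $\Delta\Phi=-2\kappa N\ell^2/r^4$, and $|D^k\Phi|\le C\kappa N\ell/r^{k+1}$ for $k\le3$. On $y=0$ we have $\xi^2+\eta^2=\eta=\ell^2/(x^2+\ell^2)$. So there $\Phi=\kappa N\eta(1-5\eta)$, which is nonnegative if $|x|\ge2\ell$.

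An affine label has angle sum $2\pi$ at every interior vertex (this is Doyle's spiral construction). Indeed, the six triangles at a vertex fall into two similarity classes, and each class contributes its three angles. Apply (2.2) to $\Phi$ and its affine Taylor polynomial at a vertex with $y>0$. The two weights on each edge add up to $1/\sqrt3+O(\kappa\ell^2/r^2)$. Taylor's formula then gives
$$\Theta(\Phi)-2\pi=\frac{\epsilon^2\kappa N\ell^2}{r^4}\Big(-4\sqrt3+O(\kappa+1/N)\Big)<0 .$$

Let $W$ be the set of vertices with $y>0$ and $|z-z_0|<1$. Consider the maximum of $u-\Phi$ over $W\cup\partial W$, omitting the vertices with $y=0$ and $|x|<2\ell$. The only vertices of $W$ adjacent to omitted ones are branch points. So the maximum is not attained at an unbranched vertex of $W$, for there we would have $2\pi=\Theta(u)\le\Theta(\Phi)$.

Nor is it attained at a branch point. If it were, the four neighbors in the same row and the row above would have radii at most $e^{C\kappa}$ times the central radius. Recall that
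$$\sin^2\frac{\alpha_i}2=\frac{r_j}{r_i+r_j}\cdot\frac{r_k}{r_i+r_k}.$$
Whatever the two lower radii are, the angle sum would be at most $3\cdot\frac\pi3+2\cdot\frac\pi2+\pi+O(\kappa)<4\pi$.

So the maximum is attained where $\Phi\ge0$, or where $r\ge1$ and hence $\Phi\ge-2\kappa N\ell$. Therefore $u\le\Phi+2\kappa N\ell$ on $W$. At $v$, the number $(\xi+\mathrm i\eta)/\ell$ is close to $8\mathrm i$, so $\Phi(v)\le-4\kappa N\ell$. This gives $u(v)\le-\kappa N^2\epsilon/2$. $\square$

*Proof of Theorem 3.3.* Existence follows from Lemma 3.7 and Theorem 2.1. To prove convergence, we first control $f_n^\#$ near $\partial\Omega$.

Fix $\eta>0$ and $k\in C_c^\infty(\mathbf C)$ with $|k-h|<\eta$ on $\overline\Omega$. Let $u$ be the label with the branch points of $\widetilde{\mathcal Q}_n$ and boundary values $k$, and put $w=u-k$. For large $n$, $|u-\log f_n^\#|\le2\eta$ by Fact 2.2. Constants may now depend on $k$ and $F$, but not on $n$.

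Let $\psi$ be $w$ truncated to $[-t,t]$, where $t\ge1$. Lemma 2.4(2), with $\phi=0$ and $\gamma=k$, and Lemma 2.3(1) give
$$\int E_\psi\le Ct,\qquad\int g_\psi\le C(\sqrt t+\epsilon_nt).$$
So some set $\{w<-t'\}$, $0<t'<t$, has perimeter at most $C(t^{-1/2}+\epsilon_n)$. Fix $d_0>0$ with $d(x_j)\ge3d_0$ for all $j$. For a fixed large $t$ and all large $n$, no component of that set both meets $\{d\le2d_0\}$ and contains a branch point. The minimum and maximum principles for $u$ then give $|w|\le C$ on $\{d\le2d_0\}$. Using the energy bound again with $t=C$, and Lemma 2.3(1), we get $\int_{\{d\le d_0\}}g_w^2\le C$.

Let $r$ be small, $\epsilon_n\le r/4$, and let $v$ be a vertex with $d(v)\le r$. By the same principles, there is an edge-path from $v$ to a boundary vertex or a branch point along which $u\ge u(v)$ if $w(v)>0$, and $u\le u(v)$ if $w(v)<0$. Within distance $\sqrt r$ of $v$ we have $|w^\flat|\ge|w(v)|-C\sqrt r$ on this path.

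If this lower bound is positive, the path meets each circle $|z-v|=t$ with $2r<t<\sqrt r$. Each such circle also meets $\mathbf C\setminus\Omega$, where $w^\flat=0$. Integrating the variation of $w^\flat$ on these circles against $dt/t$ gives
$$\big(|w(v)|-C\sqrt r\big)\log\frac1{2\sqrt r}\le C\int_{r<|z-v|<2\sqrt r}\frac{g_w}{|z-v|}\le C\sqrt{\log(1/r)} .$$
Hence we can fix $r$ so that, for large $n$, $|\log f_n^\#-\log|F'||\le5\eta$ at all vertices with $d\le r$.

Choose a domain $\Omega'=\{|\tau|<r'\}\Subset\Omega$ containing $\{d\ge r/2\}$ and all $x_j$. Take the faces meeting $\{z\in\Omega':\operatorname{dist}(z,\partial\Omega')>3\epsilon_n\}$, together with all faces they enclose. For large $n$ these form a triangulated disc whose packing $3\epsilon_n$-fills $\Omega'$. Apply Theorem 3.1(1) there, with boundary data $|F'|\big|_{\partial\Omega'}$ and branch points $b_j(n)$, and compare with $\widetilde{\mathcal Q}_n$ by Fact 2.2. For large $n$ we obtain $|\log f_n^\#-\log|F'||\le6\eta$ at all vertices outside any fixed neighborhood of the $x_j$. The maximum principle controls $f_n^\#$ near the $x_j$. Since $\eta$ was arbitrary, $f_n^\#-|F'|\to0$ uniformly.

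Finally, fix points $p,q$ with $F(p)\ne F(q)$. Normalize so that $f_n(p)=F(p)$ and $f_n(q)-f_n(p)$ is a nonnegative multiple of $F(q)-F(p)$. The maps $\check f_n$ are locally uniformly Lipschitz. By (3.13), $\bar\partial\check f_n\to0$ and $|\partial\check f_n|\to|F'|$ uniformly. So any subsequential limit $G$ is analytic. The identity $\|\partial\varphi\|_2=\|\bar\partial\varphi\|_2$, applied to cutoffs of $\check f_n-G$, shows that $\partial\check f_n\to G'$ in $L^2_{\rm loc}$. Thus $|G'|=|F'|$, and the normalization forces $G=F$. $\square$

*Concluding remarks.* 1) Suppose $\Omega$ and $\lambda$ are smooth, $F$ has finitely many critical points, and the branch points are placed as in Lemma 3.7. Then Theorem 3.1(1) and the maximum principle give $f^\#-|F'|=O(\epsilon)$ on the entire carrier.

2) Smoothness of $\partial\Omega$ is used in the quantitative results. We have not determined how fast the number of branch points may grow in an arbitrary Jordan domain.
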